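\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\rd}{\mathbb R^d}
\newcommand{\F}{\mathcal F}
\newcommand{\cN}{\mathcal N}

\begin{document}

\title[Hartree-Fock equations in $L^p\cap L^2$]{The Hartree and Hartree-Fock equations in $L^p\cap L^2$ via Plancherel's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q55, 35Q40 (primary), 35A01, 35A02 (secondary)}
\keywords{Hartree-Fock equations, local and global well-posedness, Wiener algebra}

\begin{abstract}
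We give a short proof of the theorem of Bhimani and Haque that the Hartree-Fock and reduced Hartree-Fock equations with interaction $e^{-a|x|}|x|^{-\gamma}$ are well-posed in $L^p\cap L^2$, $1\le p\le\infty$. The solution comes from one contraction, based on one estimate, which follows from Plancherel's theorem and the Cauchy-Schwarz inequality. No Strichartz estimate, Hardy-Littlewood-Sobolev inequality or prior $L^2$ theory is assumed. The solution is global for all $0<\gamma<1$, all $p$ and all dimensions. On the line this is a larger range than the original one.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation and physical context}
In the Hartree-Fock model, each of $N$ fermions moves in the mean field created by all of them, corrected by an exchange term. The natural spaces for this model are built on $L^2$, and the free propagator $U(t)=e^{it\Delta}$, $t\ne0$, is unbounded on every other $L^p$. So one cannot ask that a solution $\psi(t)$ stay in $L^p$. Following Zhou \cite{Z}, one asks instead that $U(-t)\psi(t)$ do so.

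\subsection{Hartree-Fock equations}
Let $K(x)=e^{-a|x|}|x|^{-\gamma}$ on $\rd$, where $a\ge0$, and let $\kappa\in\R$. We study
\[
i\partial_t\psi_k+\Delta\psi_k+\kappa\sum_{l=1}^N(K*|\psi_l|^2)\psi_k-\sigma\kappa\sum_{l=1}^N\big(K*(\psi_k\overline{\psi_l})\big)\psi_l=0,\qquad k=1,\dots,N.
\]
This is the \textbf{Hartree-Fock system} if $\sigma=1$, the \textbf{reduced system} if $\sigma=0$, and the \textbf{Hartree equation} if $\sigma=0$ and $N=1$. For $\C^N$-valued $f,g\in L^2$, viewed as columns, define the $N\times N$ matrix potential
\[
V(f,g)=\kappa\,K*\big((g^*f)\,\mathrm{Id}-\sigma fg^*\big),
\]
where $g^*$ is the conjugate transpose. Then $V(f,f)$ is Hermitian, and the Cauchy problem reads
\begin{equation}\label{hf}
i\partial_t\psi+\Delta\psi+V(\psi,\psi)\psi=0,\qquad\psi(0)=\psi_0.
\end{equation}
A \emph{solution} on an interval $I$ is a function $\psi\in C(I,L^2)$ such that $V(\psi,\psi)\psi\in L^1_{loc}(I,L^1+L^2)$ and $\phi(t)=U(-t)\psi(t)$ satisfies Duhamel's formula
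\begin{equation}\label{duh}
\phi(t)=\phi(t_0)+i\int_{t_0}^tU(-s)\big[V(\psi,\psi)\psi\big](s)\,ds\qquad(t_0,t\in I)
\end{equation}
in $\mathcal S'(\rd)$. We call it \emph{strong} if $V(\psi,\psi)\psi\in L^1_{loc}(I,L^2)$, so that the integral converges in $L^2$.

Hyakuna \cite{Hy} studied the Hartree equation with data in $L^p\cap L^2$, $p\le2$. Bhimani and Haque \cite[Theorem 1.1]{BH} proved local well-posedness of \eqref{hf} for every $p\in[1,\infty]$, provided that $0<\gamma<1$ and
\begin{equation}\label{range}
\gamma<2d\Big(\frac1p-\frac12\Big)\ \text{ if }1\le p\le\frac43,\qquad\qquad \gamma<\frac d2\ \text{ if }\frac43\le p\le\infty.
\end{equation}
Their theorem is contained in the following one.

\begin{theorem}[Local well-posedness in $L^p\cap L^2$]\label{local}
Let $d\ge1$, $0<\gamma<1$, $1\le p\le\infty$ and $M>0$. Put $T=cM^{-4/(2-\gamma)}$, with a suitable $c=c(d,\gamma,\kappa,N)>0$. Let $\psi_0\in L^p\cap L^2$ satisfy $\|\psi_0\|_2\le M$.
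\begin{enumerate}
\item\label{one} Problem \eqref{hf} has a unique strong solution on $[0,T]$, and
\begin{equation}\label{class}
U(-t)\psi(t)\in C([0,T],L^p\cap L^2).
\end{equation}
The map $\psi_0\mapsto U(-t)\psi(t)$ into this space is Lipschitz on bounded sets of such data.
\item\label{two} Assume also \eqref{range}. Then every function $\psi$ satisfying \eqref{class} has $V(\psi,\psi)\psi\in L^1([0,T],L^1+L^2)$, and \eqref{hf} has exactly one solution in the whole class \eqref{class}.
\end{enumerate}
\end{theorem}

Since $T$ does not depend on the $L^p$ norm, the global result \cite[Theorem 1.3]{BH} follows by iteration, without its hypothesis $\gamma<d/2$.

\begin{theorem}[Global well-posedness in $L^p\cap L^2$]\label{global}
The solution of Theorem \ref{local}\eqref{one} extends to a unique strong solution on $\R$. It satisfies $U(-t)\psi(t)\in C(\R,L^p\cap L^2)$ and
\[
\|\psi(t)\|_2=\|\psi_0\|_2,\qquad\|U(-t)\psi(t)\|_p\le2^{1+|t|/T}\|\psi_0\|_p.
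\]
If $p\le2$, then also $\psi\in C(\R\setminus\{0\},L^{p'})$.
\end{theorem}

Table \ref{table} compares the ranges. For $d=1$ we reach every $\gamma>0$ for which $K$ is locally integrable.

\begin{table}[ht]
\caption{Existence results in $L^p\cap L^2$}\label{table}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|}
\hline
$d$&$\gamma$&$p$&In \cite{BH}&Here\\ \hline
$\ge1$&$(0,\min\{1,\frac d2\})$&$[1,\infty]$&global&global\\ \hline
$1$&$[\frac12,1)$&$[1,\frac2{1+\gamma})$&local&global\\ \hline
$1$&$[\frac12,1)$&$(\frac43,2]$&global&global\\ \hline
$1$&$[\frac12,1)$&all other $p$&not covered&global\\ \hline
\end{tabular}
\end{table}

\subsection{Several comments on the proof}
\begin{enumerate}
\item Both proofs in \cite{BH} pass through a factorization of $U(t)$ and a family of trilinear convolution estimates depending on $p$. Both use Strichartz estimates and the Hardy-Littlewood-Sobolev inequality. The global theorem there also needs the $L^2$ theory, a Gronwall argument and a blow-up alternative. Here Proposition \ref{tri} does all of this work, for all $p$, $d$ and $a$ together. The dispersive inequality enters only after the solution has been built, for uniqueness in the larger class and for the $L^{p'}$ smoothing.

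\item The closest earlier arguments are those of Soffer-Wu \cite{SW} and Carles-Mouzaoui \cite{CM}. The $L^p$ bound on $U(-t)WU(t)$ by $\|\widehat W\|_1$ (Lemma \ref{conj}) is the cancellation lemma of Journ\'e, Soffer and Sogge \cite{JSS}. Soffer and Wu apply it, with Strichartz estimates, to Hartree equations on $\R^3$. Carles and Mouzaoui control the time integral of $\|\F(K*|\psi|^2)\|_1$ for $a=0$ and $\gamma<\min\{2,d/2\}$, using the Hausdorff-Young inequality and the Strichartz theory of $L^2$ solutions. That route allows some $\gamma\ge1$ when $d\ge3$, but it misses the part $d=1$, $\gamma\ge\frac12$ of \eqref{range}. Our observation is that for $\gamma<1$ the same time integral has a direct bound (Proposition \ref{key}), and that this bound is enough to construct the solution as well.

\item For $d=1$, inequality \eqref{ray} below comes from the bilinear identity of Ozawa and Tsutsumi \cite{OT}, on which Hadama \cite{Ha} has recently based an $L^2$ theory for nonlocal Schr\"odinger equations. The idea of working in one direction at a time to get dimension-free bilinear estimates appears in Planchon-Vega \cite{PV}. The space $Z(I)$ below and the passage from free waves to its elements come from Zhou \cite{Z}, and are also used in \cite{Hy,BH}. Contracting in a weaker metric is a device of Kato \cite{K}.

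\item The separate results of \cite{BH} on Fourier-Lebesgue spaces, including those for fractional Laplacians, are not considered here.
\end{enumerate}

Section \ref{prelim} contains the estimates. Theorems \ref{local} and \ref{global} are proved in Subsections \ref{plocal} and \ref{pglobal}.

\section{Preliminaries and key ingredient}\label{prelim}

\noindent\textbf{Notations and known results.} Throughout, $0<\gamma<1$. Constants in $\lesssim$ depend only on $d,\gamma,\kappa,N$ and the exponents involved. We use the Euclidean norm on $\C^N$ and the operator norm on matrices. We write
\[
\F f(\xi)=\widehat f(\xi)=\int_{\rd}e^{-2\pi ix\cdot\xi}f(x)\,dx,\qquad\|W\|_A=\|\widehat W\|_1,
\]
so $U(t)$ is the Fourier multiplier $e^{-4\pi^2it|\xi|^2}$. For $f\in L^2$ and $1\le q\le\infty$,
\[
\|f\|_q=\sup\big\{|\langle f,h\rangle|:h\in L^2,\ \|h\|_{q'}\le1\big\}\in[0,\infty].
\]
Hence $\|\cdot\|_q$ is lower semicontinuous on $L^2$, and Minkowski's inequality $\|\int F\|_q\le\int\|F\|_q$ holds for Bochner integrals in $L^2$. In particular $q=\infty$ needs no separate treatment. We also recall the dispersive inequality \cite[Proposition 2.2.3]{C}:
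\begin{equation}\label{disp}
\|U(t)f\|_{r'}\le(4\pi|t|)^{-d(\frac1r-\frac12)}\|f\|_r\qquad(1\le r\le2,\ t\ne0).
\end{equation}

\begin{lemma}\label{kernel}
We have $|\widehat K(\xi)|\lesssim|\xi|^{\gamma-d}$, uniformly in $a\ge0$.
\end{lemma}

\begin{proof}
The Fourier transform of $|x|^{-\gamma}$ is $c_{d,\gamma}|\xi|^{\gamma-d}$, which settles the case $a=0$. For $a>0$, the transform of $e^{-a|x|}$ is the Poisson kernel $P(\xi)=c_da(a^2+4\pi^2|\xi|^2)^{-(d+1)/2}$, and $\widehat K=c_{d,\gamma}P*|\cdot|^{\gamma-d}$. Since $\int P=1$ and $0\le P(\xi)\lesssim|\xi|^{-d}$, splitting at $|\eta|=|\xi|/2$ gives
\[
\int P(\xi-\eta)|\eta|^{\gamma-d}\,d\eta\lesssim|\xi|^{\gamma-d}\int P+|\xi|^{-d}\int_{|\eta|<|\xi|/2}|\eta|^{\gamma-d}\,d\eta\lesssim|\xi|^{\gamma-d}.\qedhere
\]
\end{proof}

\subsection{Conjugation formula for the Schr\"odinger propagator}

\begin{lemma}[Journ\'e-Soffer-Sogge]\label{conj}
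Let $W$ be a matrix potential with $\|W\|_A<\infty$. For $t\in\R$, $1\le q\le\infty$ and $f\in L^q\cap L^2$,
\[
\|U(-t)WU(t)f\|_q\le\|W\|_A\|f\|_q.
\]
\end{lemma}

\begin{proof}
Taking Fourier transforms, one checks the Galilean identity
\[
U(-t)\big[e^{2\pi ix\cdot\xi}U(t)f\big]=e^{4\pi^2it|\xi|^2}e^{2\pi ix\cdot\xi}f(x+4\pi t\xi).
\]
Since $W(x)=\int\widehat W(\xi)e^{2\pi ix\cdot\xi}\,d\xi$, it follows that
\begin{equation}\label{gal}
U(-t)WU(t)f=\int_{\rd}\widehat W(\xi)\,e^{4\pi^2it|\xi|^2}e^{2\pi ix\cdot\xi}f(x+4\pi t\xi)\,d\xi.
\end{equation}
Now apply Minkowski's inequality.
\end{proof}

\subsection{Bilinear and trilinear estimates}
The key ingredient is that the potential created by two free waves has an $A$ norm which is locally integrable in time.

\begin{proposition}\label{key}
For scalar $f,g\in L^2(\rd)$ and any interval $I$ of length $T$,
\[
\int_I\big\|K*\big(U(t)f\,\overline{U(t)g}\big)\big\|_A\,dt\lesssim T^{1-\gamma/2}\|f\|_2\|g\|_2.
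\]
\end{proposition}

\begin{proof}
Let $\|f\|_2=\|g\|_2=1$, and put
\[
b(t,\xi)=\big|\F\big[U(t)f\,\overline{U(t)g}\big](\xi)\big|=\Big|\int_{\rd}e^{-8\pi^2it\xi\cdot\eta}\,\widehat f(\eta+\xi)\overline{\widehat g(\eta)}\,d\eta\Big|\le1.
\]
By Lemma \ref{kernel} and polar coordinates, it suffices to show that, for each unit vector $\omega$,
\begin{equation}\label{polar}
\int_I\int_0^\infty\rho^{\gamma-1}b(t,\rho\omega)\,d\rho\,dt\lesssim T^{1-\gamma/2}.
\end{equation}
After a rotation, $\omega=(1,0,\dots,0)$. Write $\eta=(s,\eta')$, with no $\eta'$ if $d=1$. Then
\[
b(t,\rho\omega)=|\widehat{h_\rho}(4\pi\rho t)|,\qquad\text{where}\quad h_\rho(s)=\int\widehat f(s+\rho,\eta')\overline{\widehat g(s,\eta')}\,d\eta'.
\]
Plancherel's theorem in $t$ and the Cauchy-Schwarz inequality in $\eta'$ give
\[
4\pi\rho\int_\R b(t,\rho\omega)^2\,dt=\int_\R|h_\rho(s)|^2\,ds\le\int_\R\|\widehat f(s+\rho,\cdot)\|_2^2\,\|\widehat g(s,\cdot)\|_2^2\,ds.
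\]
Integrating in $\rho$, we get
\begin{equation}\label{ray}
\int_0^\infty\int_\R\rho\,b(t,\rho\omega)^2\,dt\,d\rho\le\frac1{4\pi}.
\end{equation}
Use $b\le1$ where $\rho\le R$, and the Cauchy-Schwarz inequality with \eqref{ray} where $\rho>R$. Since $0<\gamma<1$, the left side of \eqref{polar} is at most
\[
T\int_0^R\rho^{\gamma-1}\,d\rho+\Big(T\int_R^\infty\rho^{2\gamma-3}\,d\rho\Big)^{1/2}\lesssim TR^\gamma+T^{1/2}R^{\gamma-1}.
\]
The choice $R=T^{-1/2}$ proves \eqref{polar}.
\end{proof}

For $I=[t_0,t_0+T]$, let $Z(I)$ be the Banach space of functions $\phi(t)=\phi(t_0)+\int_{t_0}^t\phi'(s)\,ds$ with $\phi(t_0)\in L^2$ and $\phi'\in L^1(I,L^2)$, normed by
\[
\|\phi\|_Z=\|\phi(t_0)\|_2+\int_I\|\phi'(s)\|_2\,ds.
\]
Note that $\sup_I\|\phi\|_2\le\|\phi\|_Z$. The integrand in \eqref{duh} is $\cN(\phi,\phi,\phi)$, where
\[
\cN(\phi_1,\phi_2,\phi_3)(t)=U(-t)\Big[V\big(U(t)\phi_1(t),U(t)\phi_2(t)\big)\,U(t)\phi_3(t)\Big].
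\]

\begin{proposition}\label{tri}
There is $C_0=C_0(d,\gamma,\kappa,N)>0$ such that, for $1\le q\le\infty$ and $\phi_1,\phi_2,\phi_3\in Z(I)$ with $\phi_3$ bounded in $L^q$,
\[
\int_I\|\cN(\phi_1,\phi_2,\phi_3)(t)\|_q\,dt\le C_0T^{1-\gamma/2}\|\phi_1\|_Z\|\phi_2\|_Z\sup_I\|\phi_3\|_q.
\]
\end{proposition}

\begin{proof}
Let $J=[t_0-1,t_0+T]$. Put $f_j(s)=\phi_j(t_0)$ for $s<t_0$ and $f_j(s)=\phi_j'(s)$ for $s\in I$. Then $\phi_j(t)=\int_{t_0-1}^tf_j(s)\,ds$ on $I$, and $\int_J\|f_j(s)\|_2\,ds=\|\phi_j\|_Z$. For fixed $t$ and $\xi\ne0$, the map $(f,g)\mapsto\F[V(U(t)f,U(t)g)](\xi)$ is bounded and sesquilinear on $L^2$, so it commutes with these integrals. Taking norms, enlarging $[t_0-1,t]$ to $J$ and integrating in $\xi$, we find
\[
\big\|V\big(U(t)\phi_1(t),U(t)\phi_2(t)\big)\big\|_A\le\int_J\int_J\big\|V\big(U(t)f_1(s),U(t)f_2(s')\big)\big\|_A\,ds\,ds'.
\]
Apply Proposition \ref{key} to the matrix entries on the right, for fixed $s,s'$. It shows that the integral of the left side over $t\in I$ is at most $C_0T^{1-\gamma/2}\|\phi_1\|_Z\|\phi_2\|_Z$. Lemma \ref{conj} now gives the estimate. Measurability of $\cN(\phi_1,\phi_2,\phi_3)$ as an $L^2$-valued function follows from \eqref{gal} and Fubini's theorem.
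\end{proof}

\section{Proofs of the main results}

\begin{remark}[Strategy]
In Proposition \ref{tri} the $L^q$ norm falls on one factor only. We therefore contract in $Z(I)$, which involves only $L^2$, and carry the $L^p$ bound along as a closed condition.
\end{remark}

\subsection{Local well-posedness in $L^p\cap L^2$}\label{plocal}

\begin{proof}[Proof of Theorem \ref{local}\eqref{one}]
Define $T$ by $C_0T^{1-\gamma/2}(2M)^2=\frac16$. With a view to iteration, we solve \eqref{duh} on any interval $I=[t_0,t_0+T]$, with $\phi(t_0)=f\in L^p\cap L^2$ and $\|f\|_2\le M$. Put
\[
\Phi\phi(t)=f+i\int_{t_0}^t\cN(\phi,\phi,\phi)(s)\,ds,\qquad E=\Big\{\phi\in Z(I):\|\phi\|_Z\le2M,\ \sup_I\|\phi\|_p\le2\|f\|_p\Big\}.
\]
The set $E$ contains the constant $f$, and it is closed in $Z(I)$ by lower semicontinuity. For $\phi\in E$, Proposition \ref{tri} with $q=2$ and $q=p$ gives
\[
\|\Phi\phi\|_Z\le M+\tfrac16\cdot2M,\qquad\sup_I\|\Phi\phi\|_p\le\|f\|_p+\tfrac16\cdot2\|f\|_p.
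\]
So $\Phi(E)\subset E$. With $w=\phi-\tilde\phi$ we have
\begin{equation}\label{diff}
\cN(\phi,\phi,\phi)-\cN(\tilde\phi,\tilde\phi,\tilde\phi)=\cN(w,\phi,\phi)+\cN(\tilde\phi,w,\phi)+\cN(\tilde\phi,\tilde\phi,w),
\end{equation}
and hence $\|\Phi\phi-\Phi\tilde\phi\|_Z\le\frac12\|\phi-\tilde\phi\|_Z$ on $E$. Thus $\Phi$ has a fixed point $\phi\in E$, and $\psi(t)=U(t)\phi(t)$ is a strong solution. Since $\|\phi(t)-\phi(s)\|_p\le\int_s^t\|\cN(\phi,\phi,\phi)\|_p$ for $s<t$, and the integrand is in $L^1(I)$, we have $\phi\in C(I,L^p\cap L^2)$.

If $\phi,\tilde\phi$ are the fixed points for data $f,\tilde f$, then \eqref{diff} gives
\[
\|w\|_Z\le\|f-\tilde f\|_2+\tfrac12\|w\|_Z,\qquad\sup_I\|w\|_p\le\|f-\tilde f\|_p+\frac{\|f\|_p}{3M}\|w\|_Z+\tfrac16\sup_I\|w\|_p.
\]
Absorbing the last term of each inequality proves the Lipschitz dependence.

Finally, let $\psi,\tilde\psi$ be any two strong solutions on $I$ which agree at $t_0$. By \eqref{duh}, the corresponding $\phi,\tilde\phi$ lie in $Z(I)$, say with norms at most $B$. If they agree at a time $t_1<t_0+T$, then on $J=[t_1,t_1+\tau]\subset I$ we get from \eqref{diff}
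\[
\|w\|_{Z(J)}\le3C_0\tau^{1-\gamma/2}B^2\|w\|_{Z(J)}.
\]
So $w=0$ on $J$ for small $\tau$. By continuity, $w=0$ on $I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}\eqref{two}]
Write $K=K_1+K_2$ with $K_1=K\chi_{\{|x|\le1\}}$, and correspondingly $V=V_1+V_2$. Then $K_2\in L^\infty$, and $K_1\in L^{d/\theta}$ whenever $\gamma<\theta<1$. By \eqref{range}, one of the following cases holds.

\smallskip
\noindent$\bullet$ \textbf{Case I:} $\gamma<2d(\frac1p-\frac12)$. Choose $\gamma<\theta<\min\{1,2d(\frac1p-\frac12)\}$ and put $\frac1r=\frac12+\frac\theta{2d}$, so that $p<r<2$. If $\psi$ satisfies \eqref{class}, then $U(-t)\psi(t)$ is bounded in $L^r$. As $\frac2{r'}+\frac\theta d=1$, H\"older's inequality and \eqref{disp} give
\[
\|V(\psi,\psi)(t)\|_\infty\lesssim\|\psi(t)\|_{r'}^2+\|\psi(t)\|_2^2\le C_\psi(t^{-\theta}+1).
\]
Hence $V(\psi,\psi)\psi\in L^1([0,T],L^2)$. Every solution in the class \eqref{class} is therefore strong, and part \eqref{one} applies.

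\smallskip
\noindent$\bullet$ \textbf{Case II:} $\gamma<\frac d2$. Choose $\gamma<\theta<\min\{1,\frac d2\}$ and put $\frac1r=\frac12+\frac\theta d$, so that $1<r<2$. By the inequalities of Young and H\"older,
\begin{equation}\label{young}
\|V_1(f,g)h\|_r+\|V_2(f,g)h\|_2\lesssim\|f\|_2\|g\|_2\|h\|_2.
\end{equation}
So $V(\psi,\psi)\psi$ is continuous in $L^r+L^2\subset L^1+L^2$ whenever $\psi$ is continuous in $L^2$. For a compact interval $J$ and $F\in C(J,L^r\cap L^2)$, the usual $TT^*$ computation and \eqref{disp} give
\[
\Big\|\int_JU(-s)F(s)\,ds\Big\|_2^2=\int_J\int_J\langle U(s'-s)F(s),F(s')\rangle\,ds\,ds'\lesssim|J|^{2-\theta}\sup_J\|F\|_r^2.
\]
The resulting bound extends to $F\in C(J,L^r)$ by mollification in $x$. Now let $\psi,\tilde\psi$ be solutions on $[0,T]$, bounded by $B$ in $L^2$, which agree at $t_1$. On $J=[t_1,t_1+\tau]$, this bound together with \eqref{duh}, \eqref{diff} and \eqref{young} yields
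\[
\sup_J\|\psi-\tilde\psi\|_2\lesssim(\tau^{1-\theta/2}+\tau)B^2\sup_J\|\psi-\tilde\psi\|_2.
\]
So they agree on $J$ for small $\tau$, and uniqueness follows as before.
\end{proof}

\subsection{Global well-posedness in $L^p\cap L^2$}\label{pglobal}

\begin{proof}[Proof of Theorem \ref{global}]
For a strong solution, $\phi$ lies in $Z(I)$ on each compact interval $I$ of existence. Since $V(\psi,\psi)$ is Hermitian,
\[
\frac d{dt}\|\phi\|_2^2=2\operatorname{Re}\langle iV(\psi,\psi)\psi,\psi\rangle=0\quad\text{for a.e. }t.
\]
We may therefore repeat the construction on $[nT,(n+1)T]$, $n=1,2,\dots$, with $f=\phi(nT)$ and the same $T$. At each step $\|\phi\|_p$ at most doubles. This gives existence, continuity and both bounds for $t\ge0$, and uniqueness holds on each interval in turn. For $t\le0$, use the symmetry $\psi(t)\mapsto\overline{\psi(-t)}$ of the equation, which sends $\phi(t)$ to $\overline{\phi(-t)}$.

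Let $p\le2$. By \eqref{disp}, the operators $U(t):L^p\to L^{p'}$ are bounded locally uniformly in $t\ne0$. They are strongly continuous in $t\neq0$, as this holds on the dense subspace $\mathcal S(\rd)$. Since $\phi\in C(\R,L^p)$, the function $\psi(t)=U(t)\phi(t)$ belongs to $C(\R\setminus\{0\},L^{p'})$.
\end{proof}

\end{document}
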